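\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Axial anomalies and zero modes for Bianchi IX metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index of the Dirac operator with the APS boundary condition is computed on
four-dimensional annuli and balls bounded by arbitrary homogeneous $3$-spheres.
This extends the formula of Cot\u aescu, Moroianu and Visinescu for generalized
Taub-NUT metrics, where the boundary consists of Berger spheres. The anomaly of
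a ball vanishes exactly when the square roots of the three axes of its boundary
are the sides of a triangle. Outside this range its order of magnitude is found
uniformly in the axes. The kernel and the cokernel are also determined
separately, for all diagonal Bianchi IX metrics on balls, and on annuli along
which two of the axes keep their order. Examples show that these hypotheses
cannot be dropped.

Pacs: 04.62.+v
\end{abstract}

\section{Introduction}

A massless Dirac field on a curved background need not conserve its axial
charge. On a compact four-dimensional region the defect is measured by the
index of the chiral Dirac operator $D^+$ with the boundary condition of Atiyah,
Patodi and Singer (APS) \cite{aps}. The general formula for this index contains
the eta invariant of the boundary, so it seldom tells us the value of the
anomaly, or even whether there is one.

Cot\u aescu, Moroianu and Visinescu \cite{cmv} evaluated the index for the
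generalized Taub-NUT metrics of Iwai and Katayama. There the sphere of radius
$r$ is a multiple of a Berger sphere, with axes $1,1,\lambda(r)$. Let
\begin{equation}\label{SB}
S(\lambda)=\sum(p+q),\qquad
p,q\geq1,\quad 4(p-q)^2+16pq\lambda^2\leq\lambda^4 ,
\end{equation}
the sum being over integers. They proved that the index is
$S(\lambda(r_2))-S(\lambda(r_1))$ on an annulus and $S(\lambda(r))$ on a ball.
They deduced a sufficient condition for it to vanish, and left the evaluation
of $S$ as a problem in number theory. Later work on these metrics deals with the
whole of $\rz^4$: the $L^2$ kernel is finite-dimensional \cite{mv}, and it
is zero when the parameters of the metric are positive \cite{mm}.

The computation in \cite{cmv} rests on Hitchin's list of eigenvalues
\cite{hitch}, which requires two equal axes. For three different axes
$\ell_1,\ell_2,\ell_3$, as in the Atiyah-Hitchin and mixmaster geometries,
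the eigenvalues are roots of polynomials of growing degree and no such list is
known \cite{bar,bl,flv}. The closest result is due to Kling and Schueth
\cite{ks}. They found the eigenvalue of least modulus when the scalar curvature
is positive, that is, when the $\ell_i$ are the sides of a triangle. In that
range there are no harmonic spinors and no level crossings.

In the present paper we treat all homogeneous spheres. We define an integer
$S(\ell)$ that extends (\ref{SB}), is given by a finite formula, and computes
the index in the same way. For $\ell_1\leq\ell_2\leq\ell_3$ put
\begin{equation}\label{Lam}
\Lambda=\frac{\ell_3-\ell_1-\ell_2}{\sqrt{\ell_1\ell_2}}\,.
\end{equation}
We prove that
\[
S(\ell)=0\iff\Lambda<2\iff\sqrt{\ell_3}<\sqrt{\ell_1}+\sqrt{\ell_2}\,,
\]
and that otherwise $S(\ell)$ lies between two absolute positive multiples of
$\Lambda^4$. We also go from the index to the zero modes themselves. For the
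metrics of \cite{cmv}, all zero modes on a given annulus or ball turn out to
have the same chirality, so their number is the modulus of the index.

An anticommutation relation with Kostant's cubic Dirac operator \cite{kost}
takes the place of the explicit spectrum. It gives a quadratic form that is
monotone along the radial Dirac equation. A precursor is the use of the product
of the two unknowns of a $2\times2$ system in \cite{mm}. On annuli we also use
the total positivity of tridiagonal systems \cite{schw}, which is a known source
of transversality in dynamics \cite{fo}.

In Section 2 we set up the operators and the boundary problem. In Section 3 we
locate the homogeneous metrics with harmonic spinors and show that all level
crossings go in one direction. Section 4 contains the index formula and the
count of zero modes. The size of the anomaly is estimated in Section 5, and in
Section 6 we return to the Taub-NUT family. Some open points are collected in
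Section 7. The counterexamples are given in the Appendix.

\section{Dirac operators on Bianchi IX spaces}

\subsection{Homogeneous spheres}

View $S^3$ as the group of unit quaternions, with left-invariant fields
$I_1,I_2,I_3$ such that $[I_1,I_2]=2I_3$ and cyclically. For a triple $\ell$ of
positive numbers, called the \emph{axes}, let $g_\ell$ be the metric in which
the $I_i$ are orthogonal of lengths $\ell_i$. Inner automorphisms carry any
left-invariant metric to some $g_\ell$, and they also permute the axes
\cite{mil}. Throughout, $\{i,j,k\}=\{1,2,3\}$ when these indices occur
together.

Put $a_i=1/\ell_i$, $L_i=\ii I_i$ and $Z_i=\sigma_iL_i$, where the $\sigma_i$
are the Pauli matrices. In the frame $a_iI_i$ the Dirac operator of $g_\ell$
acts on $C^\infty(S^3,\cz^2)$ by \cite{bar,ks}
\begin{equation}\label{D}
D_\ell=C+\sum_i a_iZ_i,\qquad
C=\frac12\sum_i\frac{a_ja_k}{a_i}
=\frac{\ell_1^2+\ell_2^2+\ell_3^2}{2\ell_1\ell_2\ell_3}\,.
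\end{equation}
Our sign is that of \cite{hitch,cmv} and is opposite to that of \cite{ks}.
By the Peter-Weyl theorem, $L^2(S^3,\cz^2)$ is the sum over $n\geq0$ of $n+1$
copies of $H_n=\cz^2\otimes V_n$, where $V_n$ is the irreducible representation
of dimension $n+1$. On $V_n$ each $L_i$ has the eigenvalues $n,n-2,\dots,-n$.
From $[L_1,L_2]=2\ii L_3$ we obtain, on $H_n$,
\begin{equation}\label{rel}
Z_i^2=L_i^2,\qquad Z_iZ_j+Z_jZ_i=-2Z_k,\qquad \sum_iZ_i^2=n(n+2).
\end{equation}

\subsection{Tridiagonal form}

We recall the matrices of \cite{bar,ks}, in an orthonormal basis. Put
$c_j=\sqrt{j(n+1-j)}$ and choose $v_0,\dots,v_n\in V_n$ with
\[
L_1v_j=c_jv_{j-1}+c_{j+1}v_{j+1},\quad
L_2v_j=-\ii c_jv_{j-1}+\ii c_{j+1}v_{j+1},\quad
L_3v_j=(n-2j)v_j .
\]
Let $e_\pm$ be the standard basis of $\cz^2$. For $\ep=\pm1$ put
$\ep_j=(-1)^j\ep$ and $f_j=e_{\ep_j}\otimes v_j$. The span of
$f_0,\dots,f_n$ is invariant under $D_\ell$. On it $D_\ell$ is a real symmetric
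tridiagonal matrix $J_n^\ep(\ell)$, with entries
\begin{equation}\label{J}
\alpha_j=C+\ep_j(n-2j)a_3\ \text{ at }(j,j),\qquad
\beta_j=(a_1+\ep_ja_2)c_j\ \text{ at }(j-1,j).
\end{equation}
Thus $D_\ell=J_n^+\oplus J_n^-$ on $H_n$. No ordering of the axes is assumed
here.

Let $k_n^\ep(\ell)$ be the number of negative eigenvalues of $J_n^\ep(\ell)$.
If $\ell_1\neq\ell_2$, no $\beta_j$ vanishes. By Sturm's theorem $k_n^\ep$ is
then the number of sign changes, zeros being omitted, in the sequence
$\Delta_0,\dots,\Delta_{n+1}$ defined by
\begin{equation}\label{sturm}
\Delta_0=1,\qquad\Delta_1=\alpha_0,\qquad
\Delta_{j+1}=\alpha_j\Delta_j-\beta_j^2\Delta_{j-1}.
\end{equation}
If $\ell=(1,1,\lambda)$, the two matrices split into two positive
$1\times1$ blocks and $n$ blocks of size $2$. The latter sit at the places
$j-1,j$ with $\ep_j=1$. With $q=j$ and $p=n+1-j$, they have Hitchin's
eigenvalues
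\begin{equation}\label{hit}
\frac\lambda2\pm\sqrt{\frac{(p-q)^2}{\lambda^2}+4pq}\,.
\end{equation}

\subsection{The boundary problem}\label{bp}

A \emph{diagonal Bianchi IX metric} on the annulus $[r_1,r_2]\times S^3$ is a
metric
\begin{equation}\label{diag}
dt^2+g_{\ell(t)} .
\end{equation}
On a ball the term will mean a smooth metric of this form away from the centre,
where $t$ is the distance to the centre. In that case $\ell_i(t)/t\to1$ as
$t\to0$.

For any metric $dt^2+g_t$, identify spinors along the $t$-lines by parallel
transport and multiply them by the square root of the volume density of $g_t$.
The chiral Dirac operators then become, up to bundle isomorphisms,
$\partial_t\pm D_{g_t}$ \cite{bgm}. For (\ref{diag}) the frame $a_iI_i$ is
parallel along the $t$-lines. Hence, with the orientation used in \cite{cmv},
positive and negative harmonic spinors correspond to the solutions of
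\begin{equation}\label{ode}
\dot\phi=-D_{\ell(t)}\phi,\qquad\text{respectively}\qquad
\dot\chi=D_{\ell(t)}\chi .
\end{equation}

Let $E_\ell$ be the closed span of the eigenspinors of $D_\ell$ with negative
eigenvalues. Suppose that the inner and outer boundary spheres have axes $\ell$
and $\ell'$. The APS condition for $D^+$, and the adjoint condition for $D^-$,
are
\begin{equation}\label{aps}
\phi(r_1)\in E_\ell,\quad\phi(r_2)\perp E_{\ell'};\qquad\quad
\chi(r_1)\perp E_\ell,\quad\chi(r_2)\in E_{\ell'} .
\end{equation}
On a ball only the outer conditions are imposed. Harmonic spinors of the
boundary are thus grouped with the positive eigenspinors at both ends. This is
the convention that matches the non-strict inequality in (\ref{SB}); it plays
no role when the boundary operators are invertible.

From now on $\ker D^\pm$ refers to (\ref{aps}). These problems are elliptic,
and $\ker D^-$ represents the cokernel of $D^+$ \cite{aps,bw}.

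\section{Harmonic spinors over triaxial spheres}

\subsection{The role of the cubic Dirac operator}

Define
\[
Q=1+Z_1+Z_2+Z_3,\qquad Y_i=1+Z_i,\qquad\mu=a_1+a_2+a_3-C,
\]
and
\[
B_\ell=D_\ell+\mu=\sum_ia_iY_i .
\]
The number $\mu$ was introduced in \cite{ks}. The operator $Q$ is the cubic
Dirac operator of $S^3$, and it does not depend on $\ell$. The last two
identities below reflect the Cartan relations of the non-commutative Weil
algebra \cite{am}.

\begin{lemma}\label{key}
On $H_n$ we have
\[
Q^2=(n+1)^2,\qquad\sum_iY_i^2=Q^2+2Q,\qquad QY_i+Y_iQ=2Y_i^2 .
\]
The eigenspaces $H_n^\pm$ of $Q$ for the eigenvalues $\pm(n+1)$ have dimensions
$n+2$ and $n$, respectively.
\end{lemma}

\begin{proof}
Put $Z=\sum Z_i$. By (\ref{rel}), $Z^2=n(n+2)-2Z$, which gives the first
identity. Next, $\sum Y_i^2=3+2Z+n(n+2)=Q^2+2Q$. Finally,
\[
QY_i+Y_iQ=2Q+2Z_i+2Z_i^2-2Z_j-2Z_k=2(1+Z_i)^2 .
\]
The dimensions follow from $\operatorname{tr}Q=2(n+1)$.
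\end{proof}

We call the $n$ smallest eigenvalues of $D_\ell$ on $H_n$ the \emph{lower}
eigenvalues, and the remaining $n+2$ the \emph{upper} ones.

\begin{prop}\label{gap}
Let $\ell_1\leq\ell_2\leq\ell_3$. On $H_n$ the upper eigenvalues are at least
$2a_2+(n+1)a_3-\mu$, and this number exceeds both $0$ and $-\mu$. The lower
eigenvalues are at most $-\mu-(n-1)a_3$. For $n=1$ the lower eigenvalue equals
$-\mu$, and its eigenspace is $H_1^-$.
\end{prop}

\begin{proof}
For a unit vector $\psi\in H_n^\pm$, Lemma \ref{key} gives
\[
\pm(n+1)\la B_\ell\psi,\psi\ra=\sum_ia_i|Y_i\psi|^2,\qquad
\sum_i|Y_i\psi|^2=(n+1)(n+1\pm2).
\]
Since $a_1\geq a_2\geq a_3$, we get $\la B_\ell\psi,\psi\ra\leq-(n-1)a_3$ on
$H_n^-$. On $H_n^+$ we use $|Y_3\psi|\leq n+1$, which gives
$|Y_1\psi|^2+|Y_2\psi|^2\geq2(n+1)$. Therefore
\[
\la B_\ell\psi,\psi\ra\geq(n+3)a_3+2(a_2-a_3)=2a_2+(n+1)a_3 .
\]
The two eigenvalue bounds follow from the min-max principle. Moreover
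$C>\frac12a_1(a_2/a_3+a_3/a_2)\geq a_1$, so
\begin{equation}\label{mub}
\mu<a_2+a_3 ,
\end{equation}
and the upper eigenvalues are positive. On $H_1^-$ we have
$\sum|Y_i\psi|^2=0$, so $B_\ell$ vanishes there.
\end{proof}

Only the lower eigenvalues can therefore cross zero.

\begin{defi}
Let $\nu_n(\ell)$ be the number of non-negative lower eigenvalues of $D_\ell$
on $H_n$, and set $S(\ell)=\sum_{n\geq1}(n+1)\nu_n(\ell)$.
\end{defi}

The operator $D_\ell$ has $n-\nu_n$ negative eigenvalues on $H_n$. For ordered
axes, (\ref{Lam}) and (\ref{D}) give
\begin{equation}\label{muL}
-2\mu\ell_3=\Lambda^2-4,\qquad\Lambda\geq-1 .
\end{equation}
By Proposition \ref{gap}, $\nu_n=0$ unless $n+1\leq\Lambda^2/2$. Hence
\begin{equation}\label{finite}
S(\ell)=\sum_{2\leq n+1\leq\Lambda^2/2}(n+1)
\bigl(n-k_n^+(\ell)-k_n^-(\ell)\bigr).
\end{equation}
For $\ell_1\neq\ell_2$ the terms are computed by the recursion (\ref{sturm}).
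For equal axes, (\ref{hit}) shows that $S(1,1,\lambda)$ is the number
$S(\lambda)$ of (\ref{SB}).

\subsection{The first harmonic spinors}

\begin{theorem}\label{tri}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\sqrt{\ell_1},\sqrt{\ell_2},\sqrt{\ell_3}$ satisfy the strict
triangle inequalities;
\item[(ii)] $\mu>0$;
\item[(iii)] $S(\ell)=0$.
\end{enumerate}
When they hold, $D_\ell$ is invertible and the least modulus of its eigenvalues
is $\mu$. When the triangle is degenerate, $\dim\ker D_\ell=2$.
\end{theorem}

\begin{proof}
Order the axes. By (\ref{muL}), $\mu>0$ means $\Lambda<2$, that is,
$\ell_3<(\sqrt{\ell_1}+\sqrt{\ell_2})^2$; and $\mu=0$ is the case of equality.
All lower eigenvalues are at most $-\mu$, and this value is attained for $n=1$
only. This gives the equivalence of (ii) and (iii), and the last assertion.

It remains to see that the upper eigenvalues are at least $\mu$. For $n\geq1$
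this follows from Proposition \ref{gap} and (\ref{mub}). For $n=0$ the
eigenvalue is $C$, and $C\geq\mu$ is the inequality
$\sum\ell_i^2\geq\sum\ell_j\ell_k$.
\end{proof}

The formula of \cite{ks} for the least eigenvalue thus holds well beyond
positive scalar curvature, up to the first harmonic spinors. These appear, for
instance, at $\ell=(1,1,4)$, as Hitchin found, and at $\ell=(1,4,9)$.

\subsection{The direction of the crossings}

Put $y_i=\ell_i^2$, $s=y_1+y_2+y_3$ and $W_i=2\ell_j\ell_kZ_i$. The operator
\[
\tilde D=2\ell_1\ell_2\ell_3D_\ell=s+W_1+W_2+W_3
\]
is a homogeneous quadratic polynomial in $\ell$.

\begin{lemma}\label{cross}
Suppose that $\ell_1,\ell_2\leq\ell_3$. On $\ker D_\ell$ the Hermitian forms
$\partial\tilde D/\partial\ell_1$ and $\partial\tilde D/\partial\ell_2$ are
negative definite, and $\partial\tilde D/\partial\ell_3$ is positive definite.
\end{lemma}

\begin{proof}
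Let $\psi\in\ker D_\ell$ have norm $1$, and put $w_i=\la W_i\psi,\psi\ra$.
Then $w_1+w_2+w_3=-s$. By (\ref{rel}),
\[
\tfrac12(W_i\tilde D+\tilde DW_i)=sW_i+W_i^2-2y_jW_j-2y_kW_k .
\]
The left side has mean value zero on $\psi$, and $|W_i\psi|^2\geq w_i^2$.
Therefore
\begin{equation}\label{var}
w_i(s+w_i)\leq2y_jw_j+2y_kw_k .
\end{equation}
Let
\[
\xi=\la\ell_1\partial_{\ell_1}\tilde D\,\psi,\psi\ra=2y_1+w_2+w_3,
\qquad m=s-2y_1>0 .
\]
Substitute $w_1=-m-\xi$ and $w_2=\xi-w_3-2y_1$ into (\ref{var}). For $i=2$ and
$i=3$ we obtain
\begin{align*}
(\xi-w_3)^2+m\xi&\leq(3y_3+y_2-3y_1)\,w_3,\\
w_3^2+2y_1m+4y_1y_2+(s+2y_2)\,w_3&\leq2(y_2-y_1)\,\xi .
\end{align*}
Assume that $\xi\geq0$. The first line gives $w_3\geq0$. The second then gives
$\xi>0$ and $\delta:=y_2-y_1>0$. Eliminating $w_3$ and dividing by $\xi$, we
find
\[
m(s+2y_2)<2\delta(3y_3+y_2-3y_1).
\]
Now $m=y_3+\delta$, $s+2y_2>y_3+3\delta$ and $3y_3+y_2-3y_1<3y_3+\delta$. So
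$(y_3+\delta)(y_3+3\delta)<2\delta(3y_3+\delta)$, which says that
$(y_3-\delta)^2<0$. Hence $\xi<0$.

The same argument applies to $\ell_2$. The statement for $\ell_3$ follows from
Euler's identity $\sum\ell_i\partial_{\ell_i}\tilde D=2\tilde D$.
\end{proof}

\begin{theorem}\label{mono}
Fix $\ell_1\leq\ell_2$. For every $n$, the polynomial
$\lambda\mapsto\det\tilde D_{(\ell_1,\ell_2,\lambda)}|_{H_n}$ has exactly $n$
roots in $[\ell_2,\infty)$, counted with multiplicity. For $\ell_3\geq\ell_2$,
the number of these roots not exceeding $\ell_3$ is $\nu_n(\ell)$, and
\[
S(\ell)=\sum_{\ell_2\leq\lambda\leq\ell_3}\dim\ker D_{(\ell_1,\ell_2,\lambda)} .
\]
Moreover, $S$ is non-decreasing in the longest axis and non-increasing in each
of the other two.
\end{theorem}

\begin{proof}
Along a coordinate line the eigenvalues of $\tilde D$ on $H_n$ form analytic
branches. The derivatives of the branches through $0$ are the eigenvalues of
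the corresponding form in Lemma \ref{cross}. This proves the monotonicity. It
also shows that, as $\lambda$ increases, each root raises $\nu_n$ by the
dimension of the kernel on $H_n$, and that this dimension is the multiplicity
of the root. At $\lambda=\ell_2$ we have $\nu_n=0$ by Theorem \ref{tri}. For
large $\lambda$ we have $\nu_n=n$, because $\tilde D/\lambda^2\to1$ on $H_n$.
\end{proof}

\section{Index and zero modes on annuli and balls}

\subsection{The index formula}

\begin{theorem}\label{index}
Let an annulus carry any Riemannian metric whose restrictions to the inner and
outer boundary are left-invariant, with axes $\ell$ and $\ell'$. Then
\[
\ind(D^+)=S(\ell')-S(\ell).
\]
On a ball with any metric whose restriction to the boundary is left-invariant
with axes $\ell'$, we have $\ind(D^+)=S(\ell')$. This index is never negative.
It vanishes if and only if the $\sqrt{\ell_i'}$ satisfy the strict triangle
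inequalities.
\end{theorem}

\begin{proof}
Inner automorphisms are isotopic to the identity, so we may assume that the
boundary metrics are $g_\ell$ and $g_{\ell'}$. Two metrics with the same
restriction to the boundary are joined by a segment. Along it the boundary
condition does not change, so the index is constant, as in
\cite[Section 4]{cmv}. We may therefore take the metric to be of the form
(\ref{diag}).

The kernels are then invariant under left translations, and we can work on each
$H_n$. On the annulus, let $U$ be the propagator from $r_1$ to $r_2$ of the
first equation in (\ref{ode}). Let $\Pi$ be the orthogonal projection onto
$E_{\ell'}$, and put
\begin{equation}\label{Phi}
\Phi_n=\Pi U:\ E_\ell\cap H_n\longrightarrow E_{\ell'}\cap H_n .
\end{equation}
Solutions of the second equation satisfy $\chi(r_1)=U^*\chi(r_2)$. So
$\ker D^+$ is the sum over $n$ of $n+1$ copies of $\ker\Phi_n$, and $\ker D^-$
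is the corresponding sum of the $\ker\Phi_n^*$. The index of $\Phi_n$ is
$(n-\nu_n(\ell))-(n-\nu_n(\ell'))$, which proves the first formula.

On the ball we may also take the metric to be Euclidean near the centre. There
an eigenvalue $\zeta$ of the unit sphere gives harmonic spinors of chirality
$\pm$ and of size $t^{-3/2\mp\zeta}$. Since $|\zeta|\geq3/2$, they are bounded
exactly when $\mp\zeta>0$, and bounded harmonic spinors extend smoothly across
a point. Regularity at the centre is thus the inner condition (\ref{aps}) on a
small round sphere, for which $S=0$. The last assertion is Theorem \ref{tri}.
\end{proof}

\subsection{Zero modes on a ball}

Consider the indefinite form $\fq(u)=\la Qu,u\ra$ on $H_n$. Let $F_\ell^+$ and
$F_\ell^-$ be the spans of the eigenvectors with upper and lower eigenvalues.
By Proposition \ref{gap}, $E_\ell\cap H_n\subset F_\ell^-$, with equality for
all $n$ when $S(\ell)=0$.

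\begin{lemma}\label{cone}
The form $\fq$ is non-decreasing along every solution of
$\dot u=B_{\ell(t)}u$. It is positive definite on $F_\ell^+$ and negative
definite on $F_\ell^-$.
\end{lemma}

\begin{proof}
By Lemma \ref{key}, $\frac{d}{dt}\fq(u)=2\sum a_i|Y_iu|^2$. This is
non-negative, and it is positive where $B_\ell u\neq0$. Now fix $\ell$. On
$F_\ell^+$ the operator $B_\ell$ is positive. For $0\neq v\in F_\ell^+$, the
function $\fq(e^{tB_\ell}v)$ therefore increases strictly from the limit $0$ at
$t=-\infty$, so $\fq(v)>0$. For $n\geq2$ the operator $B_\ell$ is negative on
$F_\ell^-$, and we argue in the same way with $t\to+\infty$. For $n=1$ we have
$F_\ell^-=H_1^-$.
\end{proof}

\begin{theorem}\label{ball}
For every diagonal Bianchi IX metric on a ball, with boundary axes $\ell'$,
\[
\dim\ker D^+=S(\ell'),\qquad\ker D^-=0 .
\]
For every such metric on an annulus, $\ker D^-=0$ if $S(\ell)=0$, and
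$\ker D^+=0$ if $S(\ell')=0$.
\end{theorem}

\begin{proof}
Let $r$ be the radius of the ball, and let $\chi(t)\in H_n$ be a component of
an element of $\ker D^-$. The spinor is bounded and $\chi$ includes the factor
$(\ell_1\ell_2\ell_3)^{1/2}$, so $\chi(t)\to0$ as $t\to0$. The function
\[
u(t)=\exp\Bigl(-\int_t^r\mu(\ell(\tau))\,d\tau\Bigr)\chi(t)
\]
solves $\dot u=B_{\ell(t)}u$. It also tends to $0$, because $\mu>0$ near the
centre. Lemma \ref{cone} gives $\fq(\chi(r))\geq0$. But
$\chi(r)\in F_{\ell'}^-$ by (\ref{aps}), so $\chi(r)=0$ and $\chi$ vanishes
identically. Theorem \ref{index} now gives $\dim\ker D^+$.

On an annulus with $S(\ell)=0$, the inner condition reads
$\chi(r_1)\in F_\ell^+$. Thus $\fq(\chi(r_1))\geq0$, and the same argument
applies. The case $S(\ell')=0$ follows by reversing $t$.
\end{proof}

\subsection{Zero modes on an annulus}

We write $x_+=\max(x,0)$.

\begin{theorem}\label{ann}
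Consider a diagonal Bianchi IX metric on an annulus. Suppose that the
difference of two of the axes does not change sign, and number the axes so that
this difference is $\ell_1(t)-\ell_2(t)$. Then
\begin{align*}
\dim\ker D^+&=\sum_{n,\ep}(n+1)\bigl(k_n^\ep(\ell)-k_n^\ep(\ell')\bigr)_+\,,\\
\dim\ker D^-&=\sum_{n,\ep}(n+1)\bigl(k_n^\ep(\ell')-k_n^\ep(\ell)\bigr)_+\,.
\end{align*}
If $\ell_1(t)=\ell_2(t)$ for all $t$, then
$\dim\ker D^\pm=(\pm\,\ind(D^+))_+$.
\end{theorem}

\begin{proof}
The map (\ref{Phi}) splits according to $\ep$. We must show that each part has
maximal rank. Write $J(t)=J_n^\ep(\ell(t))$. By hypothesis no $\beta_j(t)$
changes sign. After changing the signs of some of the $f_j$, we may assume that
all $\beta_j(t)\leq0$.

Suppose first that $\ell_1(t)\neq\ell_2(t)$ for some $t$. Let $A_k(t)$ be the
derivation induced by $-J(t)$ on $\bigwedge^k\rz^{n+1}$, written in the basis
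$f_{j_1}\wedge\dots\wedge f_{j_k}$, $j_1<\dots<j_k$. Moving one index to a free
neighbouring place does not disturb the order. Hence the off-diagonal entries
of $A_k$ are non-negative, and $A_k$ is irreducible when no $\beta_j$ vanishes.
The propagator of $\dot z=A_kz$ over any interval thus has non-negative entries
and a positive diagonal. Over an interval where $\ell_1\neq\ell_2$, all its
entries are positive. It follows that all entries of $\bigwedge^kU$ are
positive (compare \cite{schw}).

Next, $J(r_1)$ has an orthonormal eigenbasis $u_1,u_2,\dots$, ordered by
non-decreasing eigenvalues, such that every $u_1\wedge\dots\wedge u_k$ has
non-negative coordinates. If no $\beta_j(r_1)$ vanishes, this is the
Perron-Frobenius theorem for $A_k$, whose top eigenvector is
$u_1\wedge\dots\wedge u_k$. The general case follows by perturbing the
$\beta_j$ and taking a convergent subsequence of bases. Choose a basis
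$u_1',u_2',\dots$ for $J(r_2)$ in the same way. Then, for every $k$,
\[
\det\bigl(\la Uu_j,u_i'\ra\bigr)_{i,j\leq k}
=\la Uu_1\wedge\dots\wedge Uu_k,\,u_1'\wedge\dots\wedge u_k'\ra>0 .
\]
The matrix of our map is $(\la Uu_j,u_i'\ra)$ with $i\leq k_n^\ep(\ell')$ and
$j\leq k_n^\ep(\ell)$. Its rank is therefore maximal.

Suppose now that $\ell_1=\ell_2$ throughout, and put $\lambda=\ell_3/\ell_1$.
The preceding argument applies to each of the $2\times2$ blocks, since their
off-diagonal entries never vanish. By (\ref{hit}), the block $(p,q)$ has one
negative eigenvalue if $\lambda$ is less than the positive root of
$\lambda^4=4(p-q)^2+16pq\lambda^2$, and none otherwise. So all blocks of
non-zero index have an index of the same sign, that of
$\lambda(r_2)-\lambda(r_1)$. Both assertions follow.
\end{proof}

The hypothesis on the axes in Theorem \ref{ann} cannot be omitted. Nor can
diagonal metrics be replaced by all $SU(2)$-invariant ones in
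Theorem \ref{ball}. Both facts are proved in the Appendix.

\section{The size of the anomaly}

\begin{theorem}\label{size}
There are absolute constants $\kappa_1,\kappa_2>0$ such that, for all axes
$\ell_1\leq\ell_2\leq\ell_3$ with $\Lambda\geq2$,
\[
\kappa_1\Lambda^4\leq S(\ell)\leq\kappa_2\Lambda^4 .
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $n$ be odd and put $T=a_1L_1+\ii a_2L_2$ on $V_n$. We
first show that the second smallest singular value $\theta$ of $T$ satisfies
\begin{equation}\label{sing}
\theta^2\leq a_1^2+4na_1a_2 .
\end{equation}
By continuity we may assume that $a_1>a_2$. Then $T$ is conjugate under
$SL_2(\cz)$ to $\rho L_3$, where $\rho=\sqrt{a_1^2-a_2^2}$. As $n$ is odd,
$\rho$ is an eigenvalue of $T$. The operator $T$ exchanges the span of the
$v_j$ with $j$ even and the span of those with $j$ odd. Normalizing the two
components of an eigenvector, we get orthonormal vectors $u,u'$ with
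\[
Tu=xu',\qquad Tu'=yu,\qquad0<x\leq\rho\leq y .
\]
Then $\theta\leq y\leq|T^*u|$. Since $TT^*-T^*T=4a_1a_2L_3$, we have
$|T^*u|^2\leq x^2+4na_1a_2$. This proves (\ref{sing}).

The eigenvalues of
$a_1Z_1+a_2Z_2=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$
are the singular values of $T$ and their negatives. At least $n+3$ of them are
therefore $\geq-\theta$. As $Z_3\geq-n$, it follows that $\nu_n\geq1$ whenever
$C-na_3\geq\theta$. From (\ref{D}) we read off
\[
C-a_1\geq\frac{(\ell_3-\ell_2)^2}{2\ell_1\ell_2\ell_3}\geq\frac{\Lambda^2a_3}2,
\qquad \frac{a_1a_2}2\leq Ca_3\leq\frac{3a_1a_2}2 .
\]
In particular $C^2-a_1^2\geq C(C-a_1)\geq\Lambda^2a_1a_2/4$. For
$n\leq\Lambda^2/28$ we thus have $C\geq na_3$ and
\[
(C-na_3)^2\geq a_1^2+\bigl(\Lambda^2/4-3n\bigr)a_1a_2
\geq a_1^2+4na_1a_2\geq\theta^2 .
\]
So $\nu_n\geq1$ for all odd $n\leq\Lambda^2/28$. Summing $n+1$ over these $n$
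gives $S\geq(\Lambda^2/56)^2-1/4$. Together with $S\geq2$, this proves the
lower bound.

\emph{Upper bound.} Let $\mathcal W\subset L^2(S^3,\cz^2)$ be the span of the
eigenspinors counted by $S$, so that $\dim\mathcal W=S$. Their eigenvalues lie
in $[0,-\mu]\subset[0,C]$. Take a unit vector $\psi\in\mathcal W$ and put
$N^2=\sum a_i^2\|L_i\psi\|^2$. By (\ref{rel}),
\[
(D_\ell-C)^2=\sum_ia_i^2L_i^2-2\sum_ia_ja_kZ_i .
\]
Hence $N^2\leq C^2+2N\sum a_ja_k/a_i=C^2+4CN$, and so $N\leq5C$. Only degrees
$n\leq\Lambda^2$ occur in $\mathcal W$. Consequently
\[
\|L_i\psi\|\leq R_i:=\min(5C\ell_i,\Lambda^2),\qquad\text{and}\quad R_i\geq1 .
\]

Fix $\delta\in(0,1/6]$ such that
$(t_1,t_2,t_3)\mapsto e^{t_1I_1}e^{t_2I_2}e^{t_3I_3}$ embeds the cube
$|t_i|\leq\delta$ into $S^3$. Let $K$ be the average of the right translations
by these elements over the box $|t_i|\leq\delta/R_i$. Right translation by
$e^{tI_i}$ is unitary and moves $\psi$ by at most $|t|R_i$. Therefore
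$\|K\psi-\psi\|\leq1/2$, and the Hilbert-Schmidt norm of $K$ satisfies
$\|K\|_{HS}^2\geq S/4$. On the other hand, $K$ is convolution with a probability
density that is $O(R_1R_2R_3)$, so $\|K\|_{HS}^2=O(R_1R_2R_3)$. Here the implied
constants are absolute.

It remains to bound $R_1R_2R_3$. If $\ell_3\leq4\ell_2$, then
$C\ell_1\leq3\ell_3/(2\ell_2)\leq6$, so $R_1R_2R_3\leq30\Lambda^4$. If
$\ell_3\geq4\ell_2$, then $\ell_3-\ell_1-\ell_2\geq\ell_3/2$, and
$C^2\ell_1\ell_2\leq9\ell_3^2/(4\ell_1\ell_2)\leq9\Lambda^2$. In this case
$R_1R_2R_3\leq225\Lambda^4$.
\end{proof}

For Berger spheres, where $\Lambda=\lambda-2$, the leading term can be found.

\begin{prop}\label{asym}
As $\lambda\to\infty$,
\[
S(\lambda)=\kappa\lambda^4+O(\lambda^2\log\lambda),\qquad
\kappa=\sum_{q\geq1}\Bigl(\sqrt{4q^2+\tfrac14}-2q\Bigr)^2\approx0.0063 .
\]
\end{prop}

\begin{proof}
Put $x=\lambda^2$. The inequality in (\ref{SB}) holds exactly when $q\leq x/2$
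and $p\leq P_q$, where $P_q$ is the non-negative root of
\[
P^2+(4x-2)qP+q^2-x^2/4=0 .
\]
Clearly $P_q=O(x/q)$. By the symmetry between $p$ and $q$,
\[
S(\lambda)=\sum_{q\leq x/2}\lfloor P_q\rfloor(\lfloor P_q\rfloor+1)
=\sum_{q\leq x/2}P_q^2+O(x\log x).
\]
Let $\gamma_q=\sqrt{4q^2+1/4}-2q\leq1/(16q)$. Then $x\gamma_q$ is a root of
$P^2+4xqP-x^2/4=0$. Subtracting the two equations gives
\[
(P_q-x\gamma_q)(P_q+x\gamma_q+4xq)=2qP_q-q^2 .
\]
Hence $P_q-x\gamma_q=O(1)$, and $P_q^2=x^2\gamma_q^2+O(x/q)$. Finally,
$\sum_{q>x/2}x^2\gamma_q^2=O(x)$.
\end{proof}

\section{The generalized Taub-NUT metrics}

For $a,b,d>0$ and $c>-2\sqrt d$, the Iwai-Katayama metric
\[
(ar+br^2)\Bigl(\frac{dr^2}{r^2}+4g_{(1,1,\lambda(r))}\Bigr),\qquad
\lambda(r)=\frac1{\sqrt{1+cr+dr^2}}\,,
\]
is smooth on $\rz^4$ \cite{cmv,mv}. In terms of the distance to the origin it
has the form (\ref{diag}), with $\ell_1=\ell_2$.

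\begin{cor}
On the annulus $r_1\leq r\leq r_2$,
\[
\dim\ker D^\pm=\Bigl(\pm\bigl(S(\lambda(r_2))-S(\lambda(r_1))\bigr)\Bigr)_+ .
\]
On the ball $r\leq r_2$ there are exactly $S(\lambda(r_2))$ independent zero
modes, all of positive chirality. Zero modes are absent on all annuli and balls
if and only if $c>-\sqrt{15d}/2$. As $c$ decreases to $-2\sqrt d$, the largest
number of zero modes on such a domain is asymptotic to
$\kappa\,\bigl(1-c^2/(4d)\bigr)^{-2}$.
\end{cor}

\begin{proof}
The first two assertions are Theorems \ref{index}, \ref{ball} and \ref{ann}.
We have $\lambda(r)\to1$ as $r\to0$. If $c\geq0$, then $\lambda\leq1$
everywhere. If $c<0$, the maximum of $\lambda$ is
$\lambda_*=(1-c^2/(4d))^{-1/2}$, so the largest number of zero modes is
$S(\lambda_*)$. It vanishes exactly when $\lambda_*<4$, that is, when
$c^2<15d/4$. The last assertion follows from Proposition \ref{asym}.
\end{proof}

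The condition $c>-\sqrt{15d}/2$ is the one shown in \cite{cmv} to be sufficient
for the vanishing of the index.

\section{Concluding remarks}

The extra $U(1)$ symmetry of the Taub-NUT family is not needed to control the
axial anomaly. For all homogeneous boundary spheres the index is given by
(\ref{finite}), and the single parameter $\Lambda$ governs both its appearance
and its order of magnitude.

The individual zero modes are more sensitive. Under the hypotheses of
Theorems \ref{ball} and \ref{ann} their number is fixed by the boundary, but in
general it depends on the interior.

Two quantitative points remain open. We have found the leading constant in
Theorem \ref{size} only for Berger spheres, and we do not claim that the error
term in Proposition \ref{asym} is optimal.

\appendix
\section*{Appendix A\\ Explicit examples of zero modes that cancel in the index}

\begin{prop}
In each of the following classes there is a metric for which $\ind(D^+)=0$,
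although $\ker D^+$ and $\ker D^-$ are non-zero:
\begin{enumerate}
\item[(i)] diagonal Bianchi IX metrics on an annulus whose two boundary metrics
are both $g_{(1,1,9)}$;
\item[(ii)] $SU(2)$-invariant metrics on a ball that are Euclidean near the
centre and near the boundary.
\end{enumerate}
\end{prop}

For equal boundary metrics the formulas of Theorem \ref{ann} would give no zero
modes, and the same is true of Theorem \ref{ball} for a round boundary.

\begin{proof}
The index vanishes by Theorem \ref{index}, so it is enough to find an element
of $\ker D^+$.

(i) We use the $5\times5$ matrices $J_4^+$. For $\ell=(1,1,9)$, (\ref{hit})
shows that there is exactly one negative eigenvalue, coming from the block
$(p,q)=(3,2)$. Its eigenvector is $v=(0,x,-y,0,0)$ with $x,y>0$.

Let $J$ and $J'$ be the matrices for the axes $(M,1,1)$ and $(1,M,1)$. As
$M\to\infty$, both $J-C$ and $J'-C$ converge to tridiagonal matrices with
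diagonal $(4,-2,0,2,-4)$. The off-diagonal entries of the two limits are
$(-2,\sqrt6,-\sqrt6,2)$ and $(2,\sqrt6,\sqrt6,2)$. With $\tau=2+\sqrt6$, the
limits have the eigenvectors
\[
u=(1,\tau,-\tau,-\tau,2\tau+1),\qquad u'=(1,-\tau,\tau,-\tau,2\tau+1)
\]
for the eigenvalue $-2\sqrt6$. In both cases the product of two consecutive
coordinates with the matrix entry joining them is negative. By the
Perron-Frobenius theorem, this eigenvalue is the lowest one and is simple. Now
\[
\la v,u\ra>0,\qquad\la u,u'\ra>0,\qquad\la u',v\ra<0 .
\]
Hence $\la e^{-RJ'}e^{-RJ}v,v\ra<0$ if we take first $M$ and then $R$ large.

Consider the convex set of smooth paths $\ell(t)$, $0\leq t\leq2R$, with both
ends equal to $(1,1,9)$. The real number $\la Uv,v\ra$ depends continuously on
the path. It is positive for the constant path. It is negative for a smooth path
that equals $(M,1,1)$ on $[0,R]$ and $(1,M,1)$ on $[R,2R]$, except on
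sufficiently short transition intervals. So it vanishes for some path, and for
that path $v\in\ker\Phi_4$.

(ii) Consider metrics $dt^2+t^2h_t$ on the ball of radius $2$, where $h_t$ is
left-invariant and equals the unit round metric outside $[1,1+\eta]$. A frame of
the slices that is parallel along the $t$-lines solves
$\dot e=-\frac12g_t^{-1}\dot g_te$, with $g_t=t^2h_t$. Up to the factor $1/t$,
this is parallel transport along $h_t$ for the canonical connection of the
bundle $GL_3^+\to GL_3^+/SO(3)$ over the space of left-invariant metrics
(compare \cite{bg}). The holonomy group of this connection is $SO(3)$, so that
of its spin lift is $SU(2)$. Choose a smooth loop with spin holonomy $-1$, based
at the round metric and constant near its ends. Let $h_t$ run through this loop
on $[1,1+\eta]$.

In the parallel frame the equation on $H_1$ is $\dot\phi=-D_{g_t}\phi$, and its
coefficients are bounded independently of $\eta$. Let $U$ be the propagator from
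$1$ to $1+\eta$, written in the standard frame at both ends. Then $U\to-1$ as
$\eta\to0$. For a unit vector $v\in H_1^-$ and small $\eta$, we get
$\operatorname{Re}\la Uv,v\ra<0$.

The number $\la Uv,v\ra$ is real for every path $h_t$. Indeed, the quaternionic
structures of $\cz^2$ and $V_1$ define a real structure on $H_1$. It commutes
with all the $\sigma_iL_k$ and with spin rotations, hence with $U$, and it
preserves the line $H_1^-$.

For the Euclidean metric $\la Uv,v\ra>0$. So $\la Uv,v\ra=0$ for some convex
combination of the two metrics. For that metric, the solution equal to $v$ at
$t=1$ is regular at the centre. It lies in $H_1^+$ for $t\geq1+\eta$, and
therefore it satisfies the APS condition.
\end{proof}

\end{document}
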